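\documentclass[preprint,aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Technibaryon Dark Matter from Late Sphaleron Freeze-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relic density of a heavy technibaryon is usually found by imposing chemical equilibrium at the temperature $T^*$ where sphalerons stop changing the ordinary baryon number. We show that the technibaryon number does not freeze at $T^*$. Its relaxation rate is enhanced by the inverse Boltzmann factor, so the relevant barrier is $E-m$, where $E$ is the sphaleron energy and $m$ the technibaryon mass. We solve the kinetic equation for a general rate and susceptibility and obtain the relic asymmetry with sharp two-sided bounds. For constant $m$ and $E$ the exponent $m/T^*$ is replaced by $(m/T^*)/(1-m/E)$. In minimal walking technicolor the known formulas for a first and a second order phase transition are stationary points of our equation. For $T^*=200$ GeV the equilibrium estimate is too large by a factor of about $2.7$ at $m=2$ TeV and about $75$ at $3$ TeV. If a sphaleron creates a single technibaryon, we also bound the total density for any annihilation cross section and any primordial asymmetry. Such a particle can be the dark matter only if $m\lesssim E/2$.
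\end{abstract}

\maketitle

\section{Introduction}

Galactic rotation curves, gravitational lensing and the microwave background all require a cold, nonbaryonic form of matter, with about $5.4$ times the density of the baryons \cite{Planck}. No particle of the Standard Model (SM) can play this role. Baryons survive because they outnumber their antiparticles, and the closeness of the two densities suggests that dark matter (DM) survives for the same reason.

Technicolor is a natural setting for this idea, as Nussinov pointed out \cite{Nussinov}. Barr, Chivukula and Farhi \cite{BCF} observed that electroweak sphalerons \cite{KRS} distribute an asymmetry among all weak doublets, techniquarks included. The share of a heavy technibaryon is Boltzmann suppressed, and a mass in the TeV range gives the observed density. Gudnason, Kouvaris and Sannino (GKS) \cite{GKS} carried out the computation in minimal walking technicolor for both orders of the electroweak phase transition, using the method of Ref.~\cite{HT}. It has since been extended to other candidates \cite{KK,UMT,iTIMP,TCH} and to arbitrary techniquark charges \cite{BKS}. These analyses evaluate an equilibrium formula at a temperature $T^*$ that does not depend on the technibaryon mass.

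For ordinary baryons this last step has been replaced by a transport equation \cite{KS88,BLS}, most precisely in Ref.~\cite{Benso}. The correction there is a few percent, because the equilibrium value hardly moves while the sphalerons turn off. For a heavy technibaryon, both the equilibrium value and the relaxation rate depend exponentially on $m/T$.

Several ingredients of our analysis are known. Washout rates contain an inverse susceptibility \cite{BL}, as in the Boltzmann equations for perturbative transfer of an asymmetry \cite{BFF}. Freeze-out through thermally activated inverse decays was studied in Ref.~\cite{FHKM}. A heavy fermion or technibaryon sees a lowered sphaleron barrier and becomes unstable when its mass is comparable to the sphaleron energy \cite{Rubakov,NK}. To our knowledge the consequences for the technibaryon relic density have not been worked out.

We have three aims. The first is to replace the equilibrium formulas by the solution of a kinetic equation, with controlled errors. The second is to see what then remains of the distinction between first and second order transitions. The third is to derive an upper limit on the technibaryon mass that does not depend on its annihilation cross section or on the primordial asymmetry.

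Section II fixes the notation. The relic density and the mass limit are derived in Section III. Section IV discusses direct searches, and Section V contains our conclusions.

\section{Conventions and notations}

Minimal walking technicolor \cite{MWT} contains one weak doublet of techniquarks $(U,D)$ in the adjoint representation of $SU(2)$ technicolor, and a new lepton family $(\nu',\zeta)$. Their hypercharges depend on a parameter $y$. As in GKS we take $y=1$, so that the lightest technibaryon (LTB) is the neutral complex scalar $DD$, of mass $m$.

We write $X$ for the technibaryon number, with $X=1/3$ for a techniquark, and $L'$ for the new lepton number. When the Chern--Simons number increases by one, the charges $Q_I=(B,L,L',X)$ change by
\begin{equation}
a_I=(3,3,1,1)\ .
\end{equation}
In a general model we normalize $X$ so that $a_X=1$, and denote the charge of the LTB by $1/k$. Thus $k=3/2$ for $DD$, while $k=1$ for one doublet in the fundamental representation of $SU(N)$.

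Net densities divided by the entropy density $s$ are called $Y_I$, and $\theta\equiv 2T^3/3s$. The statistical weight of a species is $1$ for a massless Weyl fermion and $2$ for a massless complex scalar. The weight of the new leptons is $\sigma'$. For the LTB, with $z=m/T\gg1$, it is
\begin{equation}
\sigma(z)=\frac{6}{\pi^2}z^2K_2(z)\equiv h(z)e^{-z}\ ,\qquad
h(z)=0.762\,z^{3/2}\left(1+\frac{15}{8z}+\frac{105}{128z^2}+\dots\right).
\label{sigma}
\end{equation}
The equilibrium density of LTBs plus antiparticles is $\sigma T^3/6$.

Let $\Gamma(T)$ be the Chern--Simons diffusion rate, that is, the equilibrium number of transitions in both directions per unit time and volume. In the broken phase $\Gamma\propto e^{-E/T}$, and we write $x=E/T$. We define $T^*$ in the usual way, by equating the relaxation rate of the light fermions to the Hubble rate $H$:
\begin{equation}
9\,\Gamma/T^3=H\qquad\text{at}\quad T=T^*\ .
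\label{Tstar}
\end{equation}
The coefficient $9$ takes the place of the familiar $39/4$ because, following GKS, we include right-handed neutrinos.

The rate $\Gamma$ and the energy $E$ are those of the full theory. Heavy fermion loops can shift $E$ by an amount of order $m$ \cite{Farhi}, and we do not compute this shift. The same $E$ determines $T^*$ in the equilibrium treatment, so we compare the two treatments at equal $E$.

\section{Computing the LTB relic density}

We assume a radiation dominated Universe with conserved entropy. Except in Section III C, we also assume that all reactions other than the weak sphalerons are in equilibrium and that the chemical potentials are small compared with $T$.

A transition changes the free energy by $T\mathcal A$, where $\mathcal A=\sum_Ia_I\mu_I/T$. The forward and backward rates obey $\Gamma_+/\Gamma_-=e^{-\mathcal A}$ and, at leading order, $\Gamma_++\Gamma_-=\Gamma$. This gives the standard linear response equation \cite{KS88,Benso}
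\begin{equation}
\frac{dY_I}{dt}=-a_I\,\frac{\Gamma}{2s}\,\mathcal A\ .
\label{response}
\end{equation}
The combinations $C_j=Q_j-a_jX$, with $j\neq X$, are conserved. In the basis $(X,C_j)$ the potential conjugate to $X$ is $T\mathcal A$. Let $S$ be the covariance matrix of the charges per unit entropy, in a plasma that is neutral under the gauge charges. It is positive definite, and
\begin{equation}
Y_X=S_{XX}\mathcal A+S_{XC}\,\mu_C/T\ ,\qquad Y_C=S_{CX}\mathcal A+S_{CC}\,\mu_C/T\ .
\end{equation}
Eliminating $\mu_C$ we find $\mathcal A=Y_X/w-\phi$, with
\begin{equation}
w=S_{XX}-S_{XC}S_{CC}^{-1}S_{CX}\ ,\qquad \phi=w^{-1}S_{XC}S_{CC}^{-1}Y_C\ .
\end{equation}
Since $0<w\le S_{XX}$, Eq.~(\ref{response}) becomes
\begin{equation}
\frac{dY_X}{dt}=-\gamma\,(Y_X-w\phi)\ ,\qquad
\gamma=\frac{\Gamma}{2sw}\ \ge\ \frac{\Gamma}{2sS_{XX}}\ .
\label{kinetic}
\end{equation}
No ideal gas approximation has been made so far.

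If every state carrying $X$ is heavy, then $S_{XX}\propto e^{-m/T}$, and $\gamma$ falls only as $e^{-(E-m)/T}$. The reason is simple. The equilibrium flux over the barrier is proportional to $e^{-E/T}$. It is the product of the probability $e^{-m/T}$ of finding a technibaryon and the probability $e^{-(E-m)/T}$ of supplying the remaining energy. The fate of a given technibaryon depends on the second factor alone.

We now compute $w$ and $\phi$ in minimal walking technicolor, with the particle content and ideal gas counting of GKS. The SM particles are massless, the new leptons are degenerate, and the LTB has hypercharge $1$ and $T_3=-1$. The other states carrying $X$, including techniquark--technigluon bound states, are heavier and enter only through $\Gamma$. We keep the Higgs condensate $v(T)$ arbitrary by the method of Ref.~\cite{KS96}.

Let $\mu_Y$ and $\mu_3$ be the potentials for hypercharge and $T_3$, and define
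\begin{equation}
b=\frac{\mu_B}{3}+\frac{\mu_Y}{6}\ ,\quad
\ell=\mu_L-\frac{\mu_Y}{2}\ ,\quad
\ell'=\mu_{L'}-\frac{3\mu_Y}{2}\ ,\quad
d=\frac{2\mu_X}{3}+\mu_Y-\mu_3\ ,
\end{equation}
where $\mu_L$ is averaged over flavors. The part of the pressure that depends on the potentials is $T^2P/12$. A quark doublet with its right-handed partners contributes $4b^2+(\mu_Y^2+\mu_3^2)/2$ to $P$, and similarly for the leptons. The $W$ bosons add $4\mu_3^2$, the Higgs doublet adds $\mu_Y^2+\mu_3^2$, and the condensate adds $c(\mu_Y-\mu_3)^2$ with $c=3v^2/2T^2$. Altogether
\begin{equation}
P=36b^2+12\ell^2+4\sigma'\ell'^2+\sigma d^2+p\mu_Y^2+r\mu_3^2+c(\mu_Y-\mu_3)^2\ ,
\end{equation}
with $p=7+\sigma'/2$ and $r=11+\sigma'/2$. In units of $T^2/6$ the densities are $\frac12\partial P/\partial\mu_I$, namely
\begin{equation}
\hat B=12b\ ,\qquad \hat L=12\ell\ ,\qquad \hat L'=4\sigma'\ell'\ ,\qquad \hat X=\tfrac23\sigma d\ .
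\end{equation}
The two neutrality conditions read
\begin{align}
(p+c)\mu_Y-c\mu_3&=-\tfrac12(\hat B-\hat L-3\hat L'+3\hat X)\ ,\\
(r+c)\mu_3-c\mu_Y&=\tfrac32\hat X\ .
\end{align}
They give $\mu_3=-\frac{\epsilon}{2}(\hat B-\hat L-3\hat L')+\frac32\eta\hat X$, where
\begin{equation}
\epsilon=\frac{c}{pr+c(p+r)}\ ,\qquad \eta=\frac{p}{pr+c(p+r)}\ .
\end{equation}
Inserting this in $T\mathcal A=9b+3\ell+\ell'+\frac32d+\frac32\mu_3$, we obtain
\begin{equation}
\frac{dY_X}{dt}=-\frac{3\Gamma}{4T^3}\left[3(1-\epsilon)Y_B+(1+3\epsilon)Y_L
+\Big(\frac1{\sigma'}+9\epsilon\Big)Y_{L'}+9\Big(\frac1\sigma+\eta\Big)Y_X\right].
\label{mwt}
\end{equation}

The two results of GKS follow by setting the bracket to zero. Their second order formula is the limit $c\to\infty$, where $\epsilon=1/(18+\sigma')$ and $\eta=0$. Their first order formula is the case $c=0$, where $\epsilon=0$ and $\eta=2/(22+\sigma')$. Comparison with Eq.~(\ref{kinetic}) gives
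\begin{align}
\frac{\theta}{w}&=\frac9\sigma+\frac1{\sigma'}+12+9\epsilon+9\eta\ ,
\label{wmwt}\\
-\theta\phi&=3(1-\epsilon)(Y_B-3Y_X)+(1+3\epsilon)(Y_L-3Y_X)
+\Big(\frac1{\sigma'}+9\epsilon\Big)(Y_{L'}-Y_X)\ .
\label{phimwt}
\end{align}
For small $\sigma$ the rate $\gamma$ exceeds $9\Gamma/T^3$ by the factor $3/4\sigma$. For general $k$, when the LTB term dominates, $w=\theta\sigma/4k^2$.

To solve Eq.~(\ref{kinetic}) we introduce
\begin{equation}
u(t)=\int_t^\infty\frac{\Gamma}{2s}\,dt'\ ,\qquad \tau(u)=\int_0^u\frac{du'}{w(u')}\ .
\end{equation}
Here $2u$ is the number of transitions per unit entropy that are still to occur. The equation becomes $dY_X/du=Y_X/w-\phi$. If $Y_X=Y_i$ at an initial time $u_i$, the relic value is exactly
\begin{equation}
Y_X^\infty=Y_i\,e^{-\tau_i}+\int_0^{u_i}\phi(u)\,e^{-\tau(u)}\,du\ .
\label{exact}
\end{equation}

The integral can be bounded without knowing the thermal history in detail. Suppose that for $0<u\le u_i$
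\begin{equation}
0\le\alpha\le\frac{d\ln w}{d\ln u}\le\beta<1\ ,
\label{slope}
\end{equation}
and that $u_i>w_i\equiv w(u_i)$. The ratio $u/w$ then increases monotonically from zero, and there is a unique temperature $T_f$ at which
\begin{equation}
u=w\equiv w_f\ .
\label{freeze}
\end{equation}
This condition replaces Eq.~(\ref{Tstar}). It says that the asymmetry freezes when the number of remaining transitions is comparable to the number of technibaryons in the plasma.

Continue $w$ beyond $u_i$ as $w_i(u/u_i)^\alpha$, and define
\begin{equation}
I[w]=\int_0^\infty e^{-\tau}du\equiv\kappa\,w_f\ .
\end{equation}
With $\omega=u/w_f$, integration of Eq.~(\ref{slope}) gives $\omega^\beta\le w/w_f\le\omega^\alpha$ for $\omega<1$, and the reversed inequalities for $\omega>1$. Raising $w$ anywhere lowers $\tau$ and raises $I$. Therefore
\begin{equation}
F(\beta,\alpha)\le\kappa\le F(\alpha,\beta)\ ,
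\label{sharp}
\end{equation}
where $F(\alpha_1,\alpha_2)$ is the value of $\kappa$ for a power law with exponent $\alpha_1$ below $\omega=1$ and $\alpha_2$ above it:
\begin{equation}
F(\alpha_1,\alpha_2)=\int_0^1 d\omega\,\exp\left[-\frac{\omega^{1-\alpha_1}}{1-\alpha_1}\right]
+\int_1^\infty d\omega\,\exp\left[-\frac1{1-\alpha_1}-\frac{\omega^{1-\alpha_2}-1}{1-\alpha_2}\right].
\end{equation}
These broken power laws are themselves admissible, so Eq.~(\ref{sharp}) cannot be improved. For example, any history with slope between $0$ and $1/2$ has
\begin{equation}
\frac{1-e^{-2}}{2}\le\kappa\le1+\frac1{2e}\ .
\end{equation}

For a single power law the integral is a gamma function,
\begin{equation}
F(\alpha)\equiv F(\alpha,\alpha)=q^{-q}\,q!\ ,\qquad q=\frac1{1-\alpha}\ .
\end{equation}
Changing the exponent between $\alpha$ and $\beta$ on the interval $\omega<1$ changes $\tau$ by at most
\begin{equation}
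\delta=\int_0^1(\omega^{-\beta}-\omega^{-\alpha})\,d\omega=\frac1{1-\beta}-\frac1{1-\alpha}\ .
\end{equation}
Hence $F(\beta,\alpha)\ge e^{-\delta}F(\alpha)$ and $F(\alpha,\beta)\le e^{\delta}F(\beta)$.

It remains to remove the part of $I$ with $u>u_i$. There $d\ln w/d\tau=\alpha w/u\le\alpha$, so this part, which equals $\int_{\tau_i}^\infty we^{-\tau}d\tau$, is at most $w_ie^{-\tau_i}/(1-\alpha)$. Also $\tau_i\ge u_i/w_i$, because $w$ does not decrease with $u$. Collecting these estimates, we arrive at our main result,
\begin{equation}
Y_X^\infty=\kappa\,\bar\phi\,w_f+\Delta\ ,\qquad
e^{-\delta}F(\alpha)\le\kappa\le e^{\delta}F(\beta)\ ,
\label{main}
\end{equation}
\begin{equation}
|\Delta|\le\left(|Y_i|+\frac{|\bar\phi|\,w_i}{1-\alpha}\right)e^{-u_i/w_i}\ .
\label{remainder}
\end{equation}
Here $\bar\phi$ is the average of $\phi$ over $0<u<u_i$ with weight $e^{-\tau}$, so it lies between the extreme values of $\phi$.

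Our assumptions fail at very late times, when pair annihilation leaves equilibrium or $|Y_X|/w$ approaches one. Suppose this happens when $w=fw_f$ with $f\ll1$. By Eq.~(\ref{slope}), the value of $\tau$ at that time obeys
\begin{equation}
\tau\le\frac{u}{(1-\beta)w}\le\frac{f^{(1-\beta)/\beta}}{1-\beta}\ .
\end{equation}
The later period therefore has negligible weight in Eq.~(\ref{exact}). As in the equilibrium treatment, we assume that sphalerons stay inactive from then on. The linear approximation ends at $f\sim|\phi|$, which is of order $10^{-8}$ when $L\sim B$.

\subsection{Second order phase transition}

For a second order transition or a crossover, sphalerons turn off in the broken phase and $\Delta$ is negligible. As a benchmark we take $m$, $E$ and $\theta$ constant, with $\Gamma\propto T^4e^{-E/T}$ and $H\propto T^2$. Using $dt=dx/(Hx)$ and Eq.~(\ref{Tstar}), we find exactly
\begin{equation}
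u=\frac{\theta}{12x^*}\,e^{x^*-x}\ ,\qquad x^*=\frac{E}{T^*}\ .
\end{equation}
Let $\rho=m/E<1$. With $w=\theta\sigma/4k^2$, the freeze-out condition (\ref{freeze}) is
\begin{equation}
\sigma_f\equiv\sigma(z_f)=\sigma_c\,e^{x^*-z_f/\rho}\ ,\qquad \sigma_c=\frac{k^2}{3x^*}\ .
\label{zf}
\end{equation}
The slope in Eq.~(\ref{slope}) is $\rho K_1(z)/K_2(z)$, which increases with $z$ towards $\rho$. We may therefore take
\begin{equation}
\alpha=\rho\,\frac{K_1(z_i)}{K_2(z_i)}\ ,\qquad\beta=\rho\ .
\end{equation}

The equilibrium treatment gives $Y_X=\phi\,w(T^*)$, which is proportional to $\sigma^*=\sigma(z^*)$ with $z^*=m/T^*$. Combine Eq.~(\ref{zf}) with $\sigma_f/\sigma^*=e^{z^*-z_f}h(z_f)/h(z^*)$. For constant $\phi$, the ratio of the true asymmetry to the equilibrium estimate is then
\begin{equation}
R=\kappa\,\frac{\sigma_f}{\sigma^*}
=\kappa\left(\frac{\sigma^*}{\sigma_c}\right)^{\rho/(1-\rho)}
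\left(\frac{h(z_f)}{h(z^*)}\right)^{1/(1-\rho)}.
\label{ratio}
\end{equation}
At fixed $\rho$ and large $x^*$ this means
\begin{equation}
\ln\left|\frac{Y_X^\infty}{\phi}\right|=-\frac{m}{T^*}\,\frac{1}{1-m/E}+O(\ln x^*)\ ,
\label{exponent}
\end{equation}
instead of $-m/T^*$. The correction changes the exponent, and no mass independent choice of $T^*$ can absorb it.

For $DD$ we take $Y_{L'}=Y_X$, which holds if there is no primordial $L'-X$, and $\sigma'$ of order one. Up to relative corrections of order $\sigma_f$,
\begin{equation}
\frac{\Omega_{X}}{\Omega_B}=\frac32\,\frac{m}{m_p}\left|\frac{Y_X^\infty}{Y_B}\right|
=\frac{\kappa\,\sigma_f}{6}\,\frac{m}{m_p}\,\Xi\ ,\qquad
\Xi=\left|3(1-\bar\epsilon)+(1+3\bar\epsilon)\frac LB\right|,
\label{omega}
\end{equation}
where $\bar\epsilon$ is averaged in the same way as $\bar\phi$. For $L=B$ we have $\Xi=4$, whatever the value of $v/T$.

GKS use the estimate $E/T^*=\ln(M_{Pl}/T^*)$. Their central value $T^*=200$ GeV then corresponds to $x^*=38.65$ and $E=7.73$ TeV. Table~\ref{tab} evaluates Eqs.~(\ref{main}), (\ref{zf}) and (\ref{ratio}) for these values. We start at $x_i=x_f-6$, where the plasma is still in equilibrium and $u_i/w_i\ge e^{6(1-\rho)}>30$, so that $\Delta$ is negligible. The terms of Eq.~(\ref{wmwt}) that we have dropped amount to about $2\%$ in the first row and much less in the others.

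\begin{table}[h]
\begin{tabular}{cccccccc}
\hline\hline
$m$ [TeV] & $\rho$ & $z^*$ & $z_f$ & $\sigma^*$ & $\sigma_f$ & $\kappa$ & $R$\\
\hline
1.5 & 0.194 & 7.5 & 7.63 & $1.09\times10^{-2}$ & $9.8\times10^{-3}$ & 0.84--0.92 & 0.75--0.82\\
2.0 & 0.259 & 10.0 & 10.90 & $1.31\times10^{-3}$ & $6.0\times10^{-4}$ & 0.78--0.86 & 0.35--0.39\\
2.5 & 0.323 & 12.5 & 14.73 & $1.45\times10^{-4}$ & $1.95\times10^{-5}$ & 0.71--0.79 & 0.096--0.106\\
3.0 & 0.388 & 15.0 & 19.31 & $1.53\times10^{-5}$ & $2.9\times10^{-7}$ & 0.64--0.72 & 0.012--0.014\\
3.3 & 0.427 & 16.5 & 22.52 & $3.89\times10^{-6}$ & $1.47\times10^{-8}$ & 0.59--0.67 & 0.0022--0.0025\\
\hline\hline
\end{tabular}
\caption{Ratio $R$ of the relic asymmetry of $DD$ to the equilibrium estimate, for $T^*=200$ GeV and $L=B$. The ranges are the bounds of Eq.~(\ref{main}).}
\label{tab}
\end{table}

The equilibrium estimate is accidentally accurate near $\sigma^*\sim\sigma_c\simeq0.02$. There the enhancement of $\gamma$ compensates for the fact that a steeply falling rate becomes ineffective somewhat before it reaches $H$. For $L=B$ the mass that gives $\Omega_X/\Omega_B=5.4$ lies close to this point, and moves only from $1.72$ to $1.62$ TeV. The shift grows with the lepton asymmetry. For $\Xi=10^6$ the mass moves from $4.7$ to $3.3$ TeV.

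The size of the effect depends on the thermal history through the slope in Eq.~(\ref{slope}). If $m(T)$ and $E(T)$ are both proportional to the condensate, the slope is again close to $m/E$. If instead $m$ is constant and $\Gamma$ falls as steeply as in the SM, $\Gamma/T^4\propto\exp(0.86\,T/{\rm GeV})$ \cite{AR}, the slope is only about $0.07$ for $z\simeq10$ and the correction is mild. Equation~(\ref{main}) covers both situations.

\subsection{First order phase transition}

We now start at the temperature $T_c$ at which the transition is completed, and use $\Gamma$ and $w$ of the broken phase. The initial value $Y_i$ depends on transport through the bubble walls, which we do not compute. It need not be Boltzmann suppressed, since techniquarks are light in the symmetric phase.

For $u\le u_i$, Eq.~(\ref{slope}) implies $w_i(u/u_i)^\beta\le w\le w_i$. Hence
\begin{equation}
\frac{u_i}{w_i}\le\tau_i\le\frac1{1-\beta}\,\frac{u_i}{w_i}\ .
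\end{equation}
If $u_i\gg w_i$, the initial value is erased and the relic is given by Eq.~(\ref{main}). The order of the transition is then irrelevant, and so is the Boltzmann factor at $T_c$. If $u_i\ll w_i$, Eq.~(\ref{exact}) gives $Y_X^\infty\simeq Y_i$.

In our benchmark the condition $u_i<w_i$ for preserving the asymmetry is
\begin{equation}
\frac{E-m}{T_c}>x^*-\ln\frac{h(m/T_c)}{\sigma_c}\ .
\end{equation}
With light fermions only, one has $w=\theta/12$, and the same condition gives $E/T_c>x^*-\ln x^*=35.0$. With $DD$ present it gives $E/T_c>42.1$ for $\rho=0.259$ and $E/T_c>49.8$ for $\rho=0.388$. The required value of $v/T_c$ thus rises by $20\%$ and $42\%$, respectively.

Between the old and the new threshold, a transition that would normally count as strong fails to protect $X$. It also fails to protect the baryon number, which changes by $3(Y_X^\infty-Y_i)$.

\subsection{An upper limit on the LTB mass}

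For $k=1$ a sphaleron can destroy a single LTB. It then depletes the symmetric population as well as the asymmetry. We can bound the total density without assuming that annihilations are in equilibrium or that the LTB chemical potential is small.

Consider a dilute gas in kinetic equilibrium. There are four elementary transitions, namely the creation and the destruction of an LTB or of its antiparticle. We neglect transitions involving further heavy particles. We also neglect the chemical potentials of the light species, which change the rates by relative amounts of order $\mu/T$. By CP and detailed balance, each of the four transitions has the equilibrium rate $\Gamma/4$. The yields $Y_\pm$ of particles and antiparticles therefore obey
\begin{equation}
\frac{dY_\pm}{dt}=-\gamma\,(Y_\pm-Y_0)-\lambda\,(Y_+Y_--Y_0^2)\ ,\qquad
\gamma=\frac{\Gamma}{4sY_0}\ .
\label{boltz}
\end{equation}
Here $Y_0$ is the equilibrium yield, which decreases with time. The coefficient $\lambda\ge0$ is $s$ times the thermally averaged annihilation rate coefficient, and may be any function of $T$. With $w=2Y_0$, the rate $\gamma$ agrees with Eq.~(\ref{kinetic}).

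Define $\mathcal D=Y_+Y_--Y_0^2$, $N=Y_++Y_-$ and $G=\sqrt{Y_+Y_-}$. Using $N\ge2G$ and $dY_0/dt\le0$, we get
\begin{align}
\frac{d\mathcal D}{dt}&=-2\gamma G^2+\gamma Y_0N-\lambda N\mathcal D-\frac{dY_0^2}{dt}\nonumber\\
&\ge-\left(\frac{2\gamma G}{G+Y_0}+\lambda N\right)\mathcal D\ .
\end{align}
So $\mathcal D$ stays nonnegative if it starts nonnegative. This includes a thermal initial state with any asymmetry, for which $\mathcal D=0$.

Adding the two equations (\ref{boltz}) now gives $dN/dt\le-\gamma(N-w)$. This is Eq.~(\ref{kinetic}) with $\phi=1$, as an inequality. Integrating it as before,
\begin{equation}
N^\infty\le N_i\,e^{-\tau_i}+I[w]\le N_i\,e^{-u_i/w_i}+e^{\delta}F(\beta)\,w_f\ .
\label{total}
\end{equation}
The right-hand side does not depend on $\lambda$. For $\lambda=0$ the first inequality is saturated, apart from the negligible part of $I$ with $u>u_i$.

Take a complex scalar with $m=E/2$ in the benchmark of Section III A, with $100$ entropy degrees of freedom. Equation~(\ref{zf}) with $k=1$ gives
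\begin{equation}
z_f=29.05\ ,\qquad \sigma_f=3.1\times10^{-11}\ ,\qquad w_f=1.2\times10^{-13}\ .
\end{equation}
We choose $x_i=x_f-10$. Then $u_i/w_i\ge e^5$, so the first term of Eq.~(\ref{total}) is negligible for any $N_i\le1$. Moreover $\alpha=0.470$ and $e^\delta F(1/2)=0.56$. It follows that
\begin{equation}
mN^\infty\le2.6\times10^{-10}\ {\rm GeV}\ ,
\label{number}
\end{equation}
whereas the observed DM density requires $4.4\times10^{-10}$ GeV \cite{Planck}.

A heavier LTB obeys the same bound. The function $\tau(u)$ is concave and vanishes at zero, so $\tau(u)/f\ge\tau(u/f)$ for $0<f\le1$. This implies
\begin{equation}
I[fw]\le f\,I[w]\ .
\label{scaling}
\end{equation}
Now $z\sigma(z)$ decreases for $z>2$. Raising the mass from $m$ to $m'$ thus lowers $w$ by at least the factor $f=m/m'$ at every temperature below the initial one, and Eq.~(\ref{scaling}) shows that Eq.~(\ref{number}) still holds. The LTB can therefore be all of the DM only if
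\begin{equation}
m<E/2\ ,
\label{ceiling}
\end{equation}
which is $3.9$ TeV in the benchmark. Above this mass the bound falls quickly. Equation~(\ref{total}) limits the DM fraction to about $10^{-6}$ at $m=0.6E$, and to less than $10^{-11}$ at $m=2E/3$.

The coefficient $1/2$ depends only logarithmically on the inputs. It is the ratio $z_f/x_f$, where the observed density fixes $z_f\simeq28.4$ and Eq.~(\ref{zf}) gives $x_f\simeq x^*+19$. Changing the normalization of $\Gamma$ by a factor $10^3$ in either direction moves it between $0.44$ and $0.56$. For an LTB with $g$ internal states it increases by about $(\ln g)/58$.

For $k>1$ the argument does not constrain the symmetric population. It does constrain the asymmetry wherever Eq.~(\ref{kinetic}) applies. In that case $w$ is smaller by $1/k^2$, so by Eq.~(\ref{scaling}) the net LTB yield $k|Y_X^\infty|$ is at most $|\bar\phi|/k$ times the bound for $k=1$.

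The limits previously available for the total density are much weaker. Unitarity of the annihilation cross section allows masses up to about $110$ TeV \cite{unitarity}, and stability at zero temperature requires only $m\lesssim E$ \cite{Rubakov}. For the asymmetry, the equilibrium treatment of a related technilepton scenario gave $5$--$8$ TeV, using an upper bound on $L/B$ \cite{BKS}.

\section{Detection of the neutral technibaryon}

The counting rate in an underground detector is proportional to the local LTB number density times the scattering cross section. Suppose, as GKS do, that the local DM fraction follows the cosmological one. At fixed $m$ and $L/B$, the signal from the asymmetric component is then reduced by the factor $R$ of Table~\ref{tab}.

This does not rescue $DD$ as the dominant form of DM. The $Z$ exchange cross section given by GKS is $G_F^2m_n^2/2\pi\simeq7\times10^{-39}\ {\rm cm}^2$ on a neutron, or about $2\times10^{-39}\ {\rm cm}^2$ per nucleon in xenon. The LZ limit at masses of a few TeV is of order $10^{-46}\ {\rm cm}^2$ \cite{LZ}. A particle with this coupling can make up only about $10^{-7}$ of the DM.

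The candidates of current interest have no vector coupling to the $Z$, and our results apply to them directly. One is the state $UD$ of minimal walking technicolor with $y=0$ \cite{iTIMP}. When it dominates the susceptibility, the gauge potentials cancel from $\mathcal A$ and Eq.~(\ref{mwt}) holds with $\epsilon=\eta=0$. Another is the technibaryon of ultra minimal technicolor \cite{UMT}, which has $k=1$ and is subject to Eq.~(\ref{ceiling}).

For $k=1$, late freeze-out can also remove an unwanted relic. Take a stable scalar of about $5$ TeV that couples to the $Z$. Even $s$-wave annihilation at the unitarity limit would leave a DM fraction of order $(m/110\ {\rm TeV})^2\sim10^{-3}$, which LZ excludes by four orders of magnitude. If $m\ge2E/3$, sphalerons reduce this fraction below $10^{-11}$, and the particle escapes direct searches.

\section{Conclusions}

A heavy technibaryon exchanges its charge with the plasma at a rate governed by $E-m$. Its asymmetry freezes at the temperature defined by Eq.~(\ref{freeze}), which depends on its mass. Equations~(\ref{main}) and (\ref{remainder}) give the relic value, with explicit error bounds, for any rate and susceptibility satisfying Eq.~(\ref{slope}). They replace the equilibrium formulas for both orders of the electroweak transition, and they strengthen the condition under which a first order transition preserves an asymmetry. When a sphaleron creates one technibaryon, the total density is bounded independently of annihilations and of the primordial asymmetry, and the DM mass cannot exceed about half the sphaleron energy.

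The diffusion rate of the strongly coupled theory remains an input, and our numerical values refer to a benchmark with constant $m$ and $E$. A nonperturbative determination of $\Gamma(T)$ and of the technibaryon susceptibility would turn Eq.~(\ref{main}) into a prediction for a specific model. The derivation uses only the anomaly and the large mass of the charged states, so it also applies to heavy asymmetric DM coupled to the sphalerons of another gauge group.

\end{document}
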